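\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\e{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\def\spec{\operatorname{sp}}
\begin{document}
\title[Generic growth for the damped Szeg\H{o} equation]{Generic growth of Sobolev norms\\ for the damped Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the cubic Szeg\H{o} equation with a damping on the zero Fourier mode. We prove that the $H^s$ norms, $s>\frac12$, tend to infinity for an open and dense set of initial data, at least like $t^{s-\frac12}$ if the datum is smooth. This rate is exact for every unbounded rational solution. For Baire generic data it is only a lower envelope: the norms exceed every power of $t$ along a sequence of times.
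\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Bourgain \cite{Bo} asked whether a globally wellposed Hamiltonian equation can send energy to arbitrarily high frequencies. Large growth of Sobolev norms in finite time was obtained in \cite{CKSTT} for the cubic Schr\"odinger equation. Unbounded trajectories were found for the cubic Szeg\H{o} equation \cite{GG17} and for some of its variants \cite{X,BE}, and are constructed in the recent preprints \cite{C1,C2} for the half-wave and Schr\"odinger equations. This paper is about how typical, and how fast, such a growth is for the damped Szeg\H{o} equation
\begin{equation}\label{DS}
i\partial_tu+i\alpha(u\vert1)=\Pi(|u|^2u)\ ,\qquad \alpha>0\ .
\end{equation}
Here $\Pi$ is the orthogonal projector of $L^2(\mathbb T)$ onto the Hardy space $L^2_+$. Equation \eqref{DS} defines a global flow $S_\alpha(t)$ on $H^s_+=H^s\cap L^2_+$ for $s\ge\frac12$, and on $C^\infty_+=C^\infty\cap L^2_+$.

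G\'erard and Grellier \cite{GG20} introduced \eqref{DS} and found a nonempty open set of data for which $\|u(t)\|_{H^s}\to\infty$ when $s>\frac12$. On the six-dimensional manifold of functions $b+c{\rm e}^{ix}/(1-p{\rm e}^{ix})$, they proved that this behaviour is generic, with rate $t^{s-\frac12}$. Both results were extended to a family of equations by G\'erard, Grellier and He \cite{GGH}. Two questions are raised in \cite{GG20} for general data: whether the exploding data are dense, and how fast the norms grow. To our knowledge both have remained open. Our main result answers the first one and gives the optimal exponent from below.

\begin{theorem}\label{main}
There is an open subset $\Omega$ of $H^{\frac12}_+$ whose trace on $C^\infty_+$, and hence on every $H^s_+$, is dense, with the following property. If $s>\frac12$ and $u_0\in\Omega\cap H^s_+$, then $u(t)=S_\alpha(t)u_0$ satisfies, for some $C>0$ and all large $t$,
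\begin{equation}\label{low1}
\|u(t)\|_{H^s}\ge t^{s-\frac12}\,{\rm e}^{-C\sqrt{\log t}}\ .
\end{equation}
If moreover $u_0\in H^r_+$ for some $r>1$, in particular if $s>1$, then for some $c>0$ and all large $t$,
\begin{equation}\label{low2}
\|u(t)\|_{H^s}\ge c\,t^{s-\frac12}\ .
\end{equation}
\end{theorem}

These bounds hold in fact for every trajectory which is not relatively compact in $H^{\frac12}_+$ (Theorem \ref{alt} below). We do not know whether \eqref{low2} holds without the assumption on $r$. An exceptional set cannot be avoided: $z\,w(t,z^2)$, with $z={\rm e}^{ix}$, solves \eqref{DS} whenever $w$ solves the undamped equation, and such solutions are recurrent \cite{GG17}.

The next result shows that the exponent $s-\frac12$ cannot be improved on any open set. We normalise $\|u\|_{H^s}^2=\sum(1+k^2)^s|\hat u(k)|^2$, and denote by $K_u$ the shifted Hankel operator of $u$ (see Section 2).

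\begin{theorem}\label{rational}
Let $u_0\in C^\infty_+$ be a rational function of $z$. Then, as $t\to+\infty$, either $u(t)$ is bounded in every $H^s$, or
$$\|u(t)\|_{H^s}\asymp t^{s-\frac12}\quad\text{for every }s>\tfrac12\ .$$
Furthermore, for a set of rational data which is dense in $C^\infty_+$,
\begin{equation}\label{const}
\|u(t)\|_{H^s}^2\sim\Gamma(2s+1)\sum_k\lambda_k\Big(\frac{2\alpha\lambda_k^2\,t}{\alpha^2+\lambda_k^2}\Big)^{2s-1}
\end{equation}
as $t\to+\infty$ outside a set of density zero, where the $\lambda_k$ are the positive eigenvalues of $K_{u_0}^2$.
\end{theorem}

The simulations in the appendix of \cite{GG20} suggest that $\|u(t)\|_{H^1}^2$ grows linearly for generic data. Theorem \ref{rational} confirms this for exploding rational data. In the sense of Baire, however, there is no polynomial upper bound at all.

\begin{theorem}\label{generic}
Let $\mathcal X$ be $C^\infty_+$, or $H^r_+$ with $r>\frac12$. For $u_0$ in a dense $G_\delta$ subset of $\mathcal X$, we have $\|u(t)\|_{L^2}\to0$ and, for every $s>\frac12$ such that $\mathcal X\subset H^s$,
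$$\liminf_{t\to+\infty}\frac{\log\|u(t)\|_{H^s}}{\log t}=s-\frac12\ ,\qquad
\limsup_{t\to+\infty}\frac{\log\|u(t)\|_{H^s}}{\log t}=+\infty\ .$$
\end{theorem}

We now describe the proofs. From \cite{GG20} we take the decay of the $L^2$ norm and the conservation of the spectrum of $K_u^2$. We follow the projections of $u$ and of $1$ on the eigenspaces of $K_u^2$, in the spirit of Thirouin's study of the quadratic Szeg\H{o} equation \cite{T}. They obey a closed system. A normal form shows that their squared norms either have a positive total limit or decay exactly like $1/t$. In the second case we say that the eigenvalue escapes, and we prove that its eigenvectors then live at frequencies of order at least $t$. Density comes from the instability of every nonzero limit state under the addition of a constant, which was observed in \cite{GG20} for the datum ${\rm e}^{ix}$. For Theorem \ref{generic} we borrow from \cite[Chapter 6]{GG17} the idea of adding a cluster of small singular values whose angles line up at a later time. The damped flow is not explicit, so the exact alignment is obtained from Brouwer's theorem.

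Section 2 contains the closed system and its limits. Theorems \ref{main}, \ref{rational} and \ref{generic} are proved in Sections 3, 4 and 5 respectively.

\section{Generalities on the damped Szeg\H{o} equation}
We identify $L^2_+$ with the Hardy space of the unit disc, and write $\|\cdot\|$ for the $L^2$ norm and for operator norms. Throughout, $u(t)=S_\alpha(t)u_0$ with $u_0\in H^r_+$ for some $r>\frac12$, and $b=(u\vert1)$. Unless otherwise stated, constants may depend on $u_0,\alpha,s$, but not on $t$.

\subsection{Hankel operators and the Lax pair}
Let $Sf=zf$, $T_{|u|^2}f=\Pi(|u|^2f)$, $H_uf=\Pi(u\bar f)$ and $K_u=S^*H_u$. We abbreviate $H=H_u$, $K=K_u$, $A=K^2$. We use the following facts from \cite[Chapter 2]{GG17} and \cite[Section 2]{GG20}. The operators $H,K$ are antilinear and Hilbert--Schmidt, and satisfy $(Hf\vert g)=(Hg\vert f)$, $(Kf\vert g)=(Kg\vert f)$, and
$$K=HS=H_{S^*u}\ ,\qquad S^*K=KS\ ,\qquad H^2=A+(\cdot\vert u)u\ .$$
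They have finite rank exactly when $u$ is rational. Along \eqref{DS},
\begin{equation}\label{lax}
\frac{dK}{dt}=\Big[\frac i2A-iT_{|u|^2},K\Big]\ ,\qquad\frac d{dt}\|u\|^2=-2\alpha|b|^2\ ,
\end{equation}
and $b(t)\to0$. Thus $\int_0^\infty|b|^2\le\|u_0\|^2/2\alpha$. If $U(t)$ is the unitary solution of $\dot U=-iT_{|u|^2}U$, $U(0)=I$, then $U^*AU=A(0)$. In particular $M=\Tr A$ is conserved. We measure high frequencies by
\begin{equation}\label{tail}
M_n(u):=\|S^{*n}K\|_{HS}^2=\sum_{k>n}(k-n)|\hat u(k)|^2\le n^{1-2s}\|u\|_{H^s}^2\ .
\end{equation}

Since $SS^*=I-(\cdot\vert1)1$, we have $AS^*=KHSS^*=S^*H^2-(\cdot\vert1)Ku$. Hence
\begin{equation}\label{comm}
AS^*-S^*A=XY\ ,\qquad S^*T_{|u|^2}-T_{|u|^2}S^*=(\cdot\vert1)Ku\ ,
\end{equation}
where $Yf=((f\vert u),(f\vert1))\in\C^2$ and $X(\gamma_1,\gamma_2)=\gamma_1K1-\gamma_2Ku$. The second identity in \eqref{comm} is immediate from $\Pi(|u|^2)=Hu$.

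If $\lambda>0$ is a simple eigenvalue of $A$, then \eqref{lax} provides a unit vector $e(t)$ with $Ke=\sqrt\lambda\,e$ and $\dot e=(\frac i2\lambda-iT_{|u|^2})e$. Put $q=(1\vert e)$ and $v=(u\vert e)$. From $T_{|u|^2}1=A1+\bar bu$ and from the adjoint of \eqref{comm}, we get
\begin{equation}\label{simple}
\dot q=\tfrac i2\lambda q+i\bar bv\ ,\qquad(A-\lambda)Se=\sqrt\lambda\,(v-qu)\ .
\end{equation}

\subsection{A closed system}
For $\mu\notin\spec A$, set $R=R(\mu)=(A-\mu)^{-1}$ and
$$P=1+(Ru\vert u)\ ,\quad Q=(R1\vert1)\ ,\quad B=(Ru\vert1)\ ,\quad B^\#=(R1\vert u)\ .$$
Note that $B^\#(\mu)=\overline{B(\bar\mu)}$.

\begin{lemma}\label{closed}
We have
\begin{gather}
PQ-BB^\#=-1/\mu\ ,\label{det}\\
\partial_tP=-\alpha(bB^\#+\bar bB)\ ,\qquad\partial_tQ=i(\bar bB-bB^\#)\ ,\label{PQ}\\
\partial_tB=-i\mu B-b(\alpha Q+iP)\ .\label{B}
\end{gather}
\end{lemma}
\begin{proof}
For $\mu<0$ let $R_H=(H^2-\mu)^{-1}$. The formula for rank one perturbations gives $(R_H1\vert1)=Q-BB^\#/P$ and $(R_Hu\vert u)=1-1/P$. Since $u=H1$, also $(R_Hu\vert u)=1+\mu(R_H1\vert1)$. This proves \eqref{det} for $\mu<0$, hence everywhere. Next, $\mathbf v=U^*u$ and $\mathbf q=U^*1$ satisfy
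\begin{equation}\label{frame}
\dot{\mathbf v}=-\alpha b\,\mathbf q\ ,\qquad\dot{\mathbf q}=iA(0)\mathbf q+i\bar b\,\mathbf v\ ,
\end{equation}
and \eqref{PQ}, \eqref{B} follow by differentiating the scalar products.
\end{proof}

Let $\lambda$ be an isolated point of $\spec A$, that is, a positive eigenvalue, or $0$ if $A$ has finite rank. Let $\Pi_\lambda$ be the orthogonal projector onto $E_\lambda=\ker(A-\lambda)$, and
$$x=\|\Pi_\lambda u\|^2\ ,\quad y=\|\Pi_\lambda1\|^2\ ,\quad\beta=(\Pi_\lambda u\vert1)\ ,\quad\eta=x+y\ .$$
We denote by $\tilde R,\tilde P,\tilde Q,\tilde B$ the values at $\mu=\lambda$ of the regular parts of $R,P,Q,B$. They are the means of $R,P,Q,B$ over a small circle centred at $\lambda$. Expanding \eqref{PQ}, \eqref{B} at $\lambda$, we obtain
\begin{gather}
\dot x=-2\alpha\re(b\bar\beta)\ ,\quad\dot y=2\im(b\bar\beta)\ ,\quad\dot\beta=-i\lambda\beta-b(\alpha y+ix)\ ,\label{ode}\\
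\partial_t\tilde B=-i\lambda\tilde B+i\beta-bG\ ,\qquad G:=\alpha\tilde Q+i\tilde P\ .\label{Bt}
\end{gather}
If $\lambda>0$, the expansion of \eqref{det} gives
\begin{equation}\label{res}
xy=|\beta|^2\ ,\qquad x\tilde Q+y\tilde P=2\re(\bar\beta\tilde B)\ .
\end{equation}
Moreover $\eta>0$. Otherwise, by \eqref{comm}, $S^*$ would map $E_\lambda$ isometrically into itself, whereas $S^{*n}\to0$ strongly.

\subsection{Limits as $t\to+\infty$}
\begin{lemma}\label{L2}
If $\operatorname{dist}(\mu,\spec A)\ge\delta>0$, then $\|B(\cdot,\mu)\|_{L^2(\R_+)}\le C\|u_0\|$. The constant depends only on $\alpha$, $\delta$ and an upper bound for $\|u_0\|$.
\end{lemma}
\begin{proof}
For $|\zeta-\mu|\le\delta/2$ we have $|B(t,\zeta)|\le C\|u_0\|$ and $|\alpha Q+iP|\le C$. Let $n(\zeta)=\|B(\cdot,\zeta)\|_{L^2(0,T)}$. Multiplying \eqref{B} by $\bar B$ and integrating the real part, we get $|\im\zeta|\,n^2\le C\|u_0\|^2+C\|u_0\|n$. Hence $n(\zeta)\le C\|u_0\|(1+|\im\zeta|^{-1})$. Now $\log n$ is subharmonic, and $\log(1+|\im\zeta|^{-1})$ has mean at most $C$ on the circle $|\zeta-\mu|=\delta/2$. So $n(\mu)\le C\|u_0\|$, uniformly in $T$.
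\end{proof}

As $\partial_tB$ is bounded, $B\to0$. By \eqref{PQ}, $\partial_tP$ and $\partial_tQ$ belong to $L^1(\R_+)$. Therefore $P$ and $Q$ converge, locally uniformly off $\spec A$, to functions $P_\infty$, $Q_\infty$ such that
\begin{equation}\label{lim}
P_\infty Q_\infty=-1/\mu\ ,\qquad P_\infty(\infty)=1\ .
\end{equation}
By Cauchy's formula, $\beta$ and $\tilde B$ belong to $L^2(\R_+)$ and tend to $0$, while $x,y,\tilde P,\tilde Q$ have integrable derivatives. The limits $x_\infty$, $y_\infty$ are the coefficients of $(\lambda-\mu)^{-1}$ in $P_\infty$, $Q_\infty$.

We say that an eigenvalue $\lambda>0$ \emph{escapes} if $\eta(t)\to0$. Observe that $\|u(t)\|\to0$ if and only if $P_\infty\equiv1$. In that case every positive eigenvalue escapes.

\section{Exploding trajectories}
The first three paragraphs of this section prove the following alternative.

\begin{theorem}\label{alt}
Let $s>\frac12$ and $u_0\in H^s_+$. If some eigenvalue escapes, then $\{u(t),t\ge0\}$ is not relatively compact in $H^{\frac12}_+$, \eqref{low1} holds, and so does \eqref{low2} if $u_0\in H^r_+$ for some $r>1$. If no eigenvalue escapes, then $\{u(t),t\ge0\}$ is relatively compact in $H^{\frac12}_+$.
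\end{theorem}

\subsection{The rate of escape}
\begin{proposition}\label{rate}
If $\lambda$ escapes, then $p:=P_\infty(\lambda)>0$, and
$$y(t)\sim\frac1{\kappa t}\ ,\qquad x(t)\sim\lambda p^2y(t)\ ,\qquad\kappa:=\frac{2\alpha\lambda^2p^3}{\alpha^2+\lambda^2p^4}\ .$$
\end{proposition}
\begin{proof}
Both $P_\infty$ and $Q_\infty$ are regular at $\lambda$. By \eqref{lim}, $p$ is real and nonzero, $\tilde P\to p$ and $\tilde Q\to-1/(\lambda p)$. By \eqref{res}, $x\tilde Q+y\tilde P=o(\eta)$, so $x\sim\lambda p^2y$. From \eqref{ode} and \eqref{Bt},
$$\frac d{dt}(\tilde B\bar\beta)=ixy-Gb\bar\beta-\bar b\tilde B(\alpha y-ix)\ .$$
For large $t$, set $h=y+2\im(\tilde B\bar\beta/G)$, so that $h\sim y$. In $\dot h$ the terms in $b\bar\beta$ cancel, and
$$\dot h=2xy\re(1/G)+O\big(y\,(|b||\tilde B|+|\dot G|)\big)=-k(t)h^2+\ell(t)h\ ,$$
where $k(t)\to\kappa$ and $\ell$ is integrable. The derivative of $h^{-1}\exp(-\int_t^\infty\ell)$ therefore tends to $\kappa\neq0$, and $1/h\sim\kappa t$. Since $h>0$, we must have $p>0$.
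\end{proof}

\subsection{The frequencies of an eigenvector}
Fix an eigenvalue $\lambda>0$, and let $V$ be the contraction $\Pi_\lambda S^*$ on $E_\lambda$. By \eqref{comm},
\begin{equation}\label{V}
(A-\lambda)S^*f=XYf\ ,\qquad S^*f=Vf+\tilde RXYf\qquad(f\in E_\lambda)\ .
\end{equation}
We introduce the conserved quantity
$$\Lambda(\rho)=\min\Big(\pi\Tr A^{\frac12},\ \big(M\log\tfrac1{1-\rho^2}\big)^{\frac12}\Big)\ ,\qquad0\le\rho<1\ .$$
It is bounded if $u_0\in H^r_+$ with $r>1$, since $\Tr A^{\frac12}$ is then finite by Peller's theorem \cite[Section 2.3]{GG17}.

\begin{lemma}\label{point}
For $t\ge0$, $f\in E_\lambda$ and $|z|<1$,
$$|f(z)|\le C{\rm e}^{C\Lambda(|z|)}\sqrt\eta\ \|(1-zV)^{-1}f\|\ .$$
\end{lemma}
\begin{proof}
By \eqref{V}, the value at $z$ of $(1-zV)g$, for $g\in E_\lambda$, is $(g\vert1)+z(\tilde RXYg)(z)$. Moreover $|Yg|\le\sqrt\eta\,\|g\|$. So it suffices to prove, for $\mu$ on a fixed small circle around $\lambda$ and $\gamma\in\C^2$, that $F=R(\mu)X\gamma$ satisfies
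\begin{equation}\label{goal}
|\gamma_2+zF(z)|\le C{\rm e}^{C\Lambda(|z|)}|\gamma|\ .
\end{equation}
Let $\phi=(1-zS^*)^{-1}$ and $k_z(\zeta)=(1-\bar z\zeta)^{-1}$. Then $\phi^*$ is the multiplication by $k_z$, and $\phi K=K\phi^*$. Put $\psi(z)=\gamma+zY\phi F\in\C^2$, so that $\psi_2=\gamma_2+zF(z)$. Since $[A,\phi]=z\phi XY\phi$ and $\partial_z(z\phi)=\phi^2$,
$$\phi F=R\phi X\psi=R\big(\psi_1Kk_z-\psi_2K(uk_z)\big)\ ,\qquad\psi'=\big((\phi F\vert uk_z),(\phi F\vert k_z)\big)\ .$$
Write $uk_z=h_z+u(z)k_z$ and $\psi_0=\psi_1-\overline{u(z)}\psi_2$. Along a radius $z=\rho\omega$, $|\omega|=1$, we get
\begin{gather*}
\phi F=R(\psi_0Kk_z-\psi_2Kh_z)\ ,\\
\partial_\rho\psi_0=\omega(\phi F\vert h_z)-\overline{\omega u'(z)}\,\psi_2\ ,\qquad\partial_\rho\psi_2=\omega(\phi F\vert k_z)\ .
\end{gather*}
Now $Kk_z=\phi S^*u$ is the function $\frac{u(\zeta)-u(z)}{\zeta-z}$. Hence $u'(z)=(Kk_z\vert k_z)$ and $\|h_z\|=\|Kk_z\|$. Set $a(z)=\|A^{\frac14}k_z\|^2$. Then $|u'(z)|\le a(z)$ and $\|A^{\frac14}h_z\|^2\le\|K\|^2a(z)$. By the polar decomposition of $K$, $|(RKg\vert g')|\le\|R\|\|A^{\frac14}g\|\|A^{\frac14}g'\|$ for all $g,g'$. Consequently
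$$|\partial_\rho(\psi_0,\psi_2)|\le Ca(\rho\omega)\,|(\psi_0,\psi_2)|\ .$$
Finally, $\int_0^\rho a(\tau\omega)\,d\tau=\Tr(A^{\frac12}\Gamma)$, where $\Gamma$ is unitarily equivalent to the matrix $\big(\frac{\rho^{j+k+1}}{j+k+1}\big)_{j,k\ge0}$. Its operator norm is at most $\pi$ by Hilbert's inequality, and $\|\Gamma\|_{HS}^2=\log\frac1{1-\rho^2}$. The integral is thus at most $\Lambda(\rho)$, and Gronwall's lemma gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{alt}]
Let $\lambda$ escape, and let $f\in E_\lambda$ be a unit vector. Take $N\ge2$ and $\rho^2=1-1/N$. We integrate the square of the estimate of Lemma \ref{point} over $|z|=\rho$. Since $V$ is a contraction and $\eta\le C/t$,
$$\frac14\sum_{n<N}|\hat f(n)|^2\le C{\rm e}^{C\Lambda(\rho)}\eta\sum_{n\ge0}\rho^{2n}\|V^nf\|^2\le C{\rm e}^{C\Lambda(\rho)}\frac Nt\ .$$
The right hand side is at most $\frac18$ for $N=\lfloor t{\rm e}^{-C'\sqrt{\log t}}\rfloor$, and for $N=\lfloor ct\rfloor$ if $\Lambda$ is bounded. Then $\|S^{*N}f\|^2\ge\frac12$, so $M_N(u(t))\ge\lambda/2$. This excludes compactness, and \eqref{tail} gives \eqref{low1} and \eqref{low2}.
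\end{proof}

\subsection{The compact case}
\begin{lemma}\label{resolvent}
For every eigenvalue $\lambda>0$, all large $t$ and $|z|\le1$, we have $\|(1-zV)^{-1}\|\le C/\eta$.
\end{lemma}
\begin{proof}
By \eqref{res} and $\eta>0$, the vectors $\Pi_\lambda u$ and $\Pi_\lambda1$ span a line $\C e$, $\|e\|=1$. By \eqref{frame}, this line is transported by $U(t)$, and so is $E'=E_\lambda\cap e^\perp$. By \eqref{comm}, $S^*$ maps $E'$ isometrically into $E_\lambda$, and $S^*U(t)f=U(t)S^*f$ for $f\in E'(0)$. Let $V_0$ equal $V$ on $E'$ and vanish on $e$. Then $V_0(t)$ is unitarily equivalent to $V_0(0)$. An eigenvector of $V_0$ with unimodular eigenvalue would lie in $E'$ and be an eigenvector of $S^*$, which is impossible. Hence $\|(1-zV_0)^{-1}\|\le C$ for $|z|\le1$.

For $f\in E'$ we have $(Ve\vert Vf)=(S^*e\vert S^*f)=0$. Therefore, for $g\in E_\lambda$,
$$\|g\|^2-\|Vg\|^2=\delta\,|(g\vert e)|^2\ ,\qquad\delta:=1-\|Ve\|^2=y+\|\tilde RXYe\|^2\ .$$
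We claim that $\delta\ge c\eta$ for large $t$. This is clear if $y_\infty>0$, and follows from Proposition \ref{rate} if $\lambda$ escapes. If $y_\infty=0<x_\infty$, we use $\|XYe\|\ge\sqrt x\|K1\|-\sqrt y\|Ku\|$ and $\|K1\|^2=\|u\|^2-|b|^2\ge x-|b|^2$. They give $\|XYe\|\ge c$, hence $\|\tilde RXYe\|\ge c$ by \eqref{V}.

If now $(1-zV)g=f$, then $\|g\|\le\|f\|+\|Vg\|$, so $\delta|(g\vert e)|^2\le2\|g\|\|f\|$. On the other hand $(1-zV_0)g=f+z(g\vert e)Ve$, so $\|g\|\le C(\|f\|+|(g\vert e)|)$. Together these yield $\|g\|\le C\|f\|/\delta$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{alt}]
Assume that $\lambda$ does not escape. By Lemma \ref{resolvent}, $(1-zV)^{-1}$ is bounded on a disc of radius larger than $1$, so $\|V^n\|\le C{\rm e}^{-cn}$, uniformly for large $t$. The vectors $\tilde RK1$ and $\tilde RKu$ stay in a compact subset of $L^2_+$. Indeed, any sequence of times has a subsequence along which $u$ converges in $L^2$. Then $K$, being bounded, converges strongly, and so do $R(\mu)$ for nonreal $\mu$ and the mean $\tilde R$. Iterating \eqref{V},
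$$S^{*n}f=V^nf+\sum_{j<n}S^{*j}\tilde RXYV^{n-1-j}f\ ,\qquad f\in E_\lambda\ .$$
Hence $\|S^{*n}\Pi_\lambda\|\to0$ as $n\to\infty$, uniformly in $t\ge0$. If no eigenvalue escapes, it follows that $M_n(u(t))=\sum_\lambda\lambda\|S^{*n}\Pi_\lambda\|^2_{HS}\to0$ uniformly in $t$. This is relative compactness in $H^{\frac12}_+$.
\end{proof}

\subsection{An open and dense condition}
\begin{proposition}\label{dense}
Let $u_*$ be rational. Let $\mathcal I$ be the set of $u\in C^\infty_+$ such that $K_u^2$ and $K_{u_*}^2$ have the same eigenvalues and multiplicities. The data such that $\|u(t)\|\to0$ are dense in $\mathcal I$ for the $C^\infty$ topology.
\end{proposition}
\begin{proof}
The set $\mathcal I$ is closed, so it is a Baire space. It is invariant under the flow and under the addition of constants. Let $\lambda_0=0,\lambda_1,\dots,\lambda_d$ be the points of the spectrum and $Z(u)=(x_k,y_k,\beta_k)_{0\le k\le d}$. Since $b=\sum\beta_k$, \eqref{ode} is an autonomous polynomial system for $Z$. Each $Z(u(t))$ tends to an equilibrium $Z_\infty$, with all $\beta_k=0$, which is determined by $P_\infty$. By \eqref{lim}, $P_\infty=\prod(\mu-\lambda_k)^{n_k}$ with $|n_k|\le1$, so finitely many $Z_\infty$ occur. Fix one with $P_\infty\not\equiv1$.

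We first show that $\alpha Q_\infty+iP_\infty$ has a zero $\mu_0$ with $\im\mu_0>0$. By \eqref{lim}, we have to solve $\mu P_\infty^2=-i\alpha$. Write $\mu P_\infty^2=N_1/N_2$ with coprime real polynomials, $\deg N_1=\deg N_2+1$. For $a>0$, $N_1+iaN_2$ has constant degree and no real root. So its number of roots in the upper half-plane does not depend on $a$. The function $P_\infty=1+\sum x_{k,\infty}/(\lambda_k-\mu)$ has a simple zero $\rho>0$ to the right of its largest pole. As $a\to0$, there are two roots with $\mu-\rho\sim\pm(-ia/\rho)^{\frac12}/P_\infty'(\rho)$, and one of them has positive imaginary part. This gives $\mu_0$.

Let $\mathcal L$ be the linearisation of \eqref{ode} at $Z_\infty$, and $\pi_+$ its spectral projector for the eigenvalues with positive real part. The functional $\ell(Z)=\sum\beta_k/(\lambda_k-\mu_0)$ satisfies $\ell\circ\mathcal L=-i\mu_0\ell$, so $\ell=\ell\circ\pi_+$. For small $\e>0$, consider the closed set
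$$\mathcal N=\{u\in\mathcal I:\ |Z(S_\alpha(t)u)-Z_\infty|\le\e\text{ for all }t\ge0\}\ .$$
Suppose that $u$ and $u+c$ belong to $\mathcal N$, with $c\in\C$, $|c|\le1$. The difference $D(t)$ of the two solutions of \eqref{ode} is bounded and satisfies $\dot D=\mathcal LD+O(\e|D|)$. We use the classical Lyapunov--Perron estimate. Fix $\gamma>0$ smaller than the positive real parts of the eigenvalues of $\mathcal L$, and let $D_*=\sup_{t\ge0}{\rm e}^{-\gamma t}|D(t)|$. Duhamel's formula, from $0$ for $(1-\pi_+)D$ and from $+\infty$ for $\pi_+D$, gives
$$D_*\le C|D(0)|+C\e D_*\ ,\qquad|\pi_+D(0)|\le C\e D_*\ .$$
Thus $|\ell(D(0))|\le C\e|D(0)|$. But $K_{u+c}=K_u$, so $|D(0)|\le C|c|$ and
$$\ell(D(0))=cQ(\mu_0)=c\,(Q_\infty(\mu_0)+O(\e))\ .$$
Since $Q_\infty(\mu_0)\ne0$, we get $c=0$ if $\e$ is small enough. Hence $\mathcal N$ has empty interior in $\mathcal I$. The data converging to $Z_\infty$ lie in the meagre set $\bigcup_nS_\alpha(-n)\mathcal N$, and Baire's theorem concludes the proof.
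\end{proof}

Let $\mathcal D$ be the set of nonconstant rational data such that $\|u(t)\|\to0$, the positive eigenvalues $\lambda_k$ are simple, and $\lambda_k\lambda_l\ne\alpha^2$ for $k\ne l$.

\begin{corollary}\label{D}
The set $\mathcal D$ is dense in $C^\infty_+$.
\end{corollary}
\begin{proof}
If $u$ is a polynomial of degree at most $d$, $A$ reduces to a $d\times d$ matrix, which is invertible when $\hat u(d)\ne0$. Its discriminant is a polynomial in the real and imaginary parts of the $\hat u(k)$. By induction on $d$, it is not identically zero: it does not vanish at a polynomial of degree $d-1$ with $d-1$ distinct positive eigenvalues. So polynomials with simple positive eigenvalues are dense. Multiplying by a constant close to $1$ ensures $\lambda_k\lambda_l\neq\alpha^2$. It remains to apply Proposition \ref{dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_1\ge\lambda_2$ be the two largest eigenvalues of $K_{u_0}^2$, counted with multiplicity, and set
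$$\Omega=\{u_0\in H^{\frac12}_+:\ \|S_\alpha(t)u_0\|^2<\lambda_1-\lambda_2\text{ for some }t\ge0\}\ .$$
This set is open and contains $\mathcal D$. By Theorem \ref{alt}, it suffices to check that $\lambda_1$ escapes if $u_0\in\Omega\cap H^s_+$. By \eqref{lim}, $P_\infty$ does not vanish on $(\lambda_1,\infty)$, so it is positive there. This forces $x_\infty=0$ at $\lambda_1$. Then
$$P_\infty(\lambda_1)=\lim_{t\to\infty}\tilde P\ge1-\lim_{t\to\infty}\frac{\|u(t)\|^2}{\lambda_1-\lambda_2}>0\ .$$
So $Q_\infty$ is regular at $\lambda_1$, that is, $y_\infty=0$.
\end{proof}

\section{The case of rational data}
In this section we prove Theorem \ref{rational}. The range $\mathcal E$ of $K$ has a fixed finite dimension $d$, which we may assume positive. It is invariant under $S^*$, and we denote by $W$ the restriction of $S^*$ to $\mathcal E$. We shall use the elementary asymptotics
\begin{equation}\label{sum}
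2s(2s-1)\sum_{0\le n<k}(n+1)^{2s-2}(k-n)\sim k^{2s}\ ,\qquad k\to\infty\ .
\end{equation}

\subsection{The upper bound}
Let $N=1+\max_{\lambda>0}1/\eta_\lambda$. By Proposition \ref{rate}, $N\asymp t$ if some eigenvalue escapes, and $N$ is bounded otherwise. Since $\Lambda$ is bounded, Lemmas \ref{point} and \ref{resolvent} give, for large $t$,
$$\|f\|_{L^\infty}^2\le CN\|f\|^2\ ,\qquad f\in\mathcal E\ .$$
If $p$ is an eigenvalue of $W$, we can apply this to the eigenvector $1/(1-pz)$ and obtain $1-|p|\ge c/N$. So a power of $W$ of order $O(N)$ is a contraction with spectral radius at most $\frac12$. Such $d\times d$ matrices form a compact set, so a fixed power of any of them has norm at most $\frac12$. Hence
\begin{equation}\label{exp}
M_n(u(t))\le M\|W^n\|^2\le C{\rm e}^{-cn/N}\ .
\end{equation}
By \eqref{sum}, $\|u(t)\|^2_{H^s}\le C+C\sum_n(n+1)^{2s-2}M_n(u(t))\le CN^{2s-1}$. Together with Theorem \ref{alt}, this proves the first statement.

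\subsection{The asymptotic constant}
Let $u_0\in\mathcal D$, and let $e_k,q_k,v_k$ be associated to $\lambda_k$ as in \eqref{simple}. By Proposition \ref{rate} with $p=1$,
$$|q_k|^2=y_k\sim\frac1{\kappa_kt}\ ,\qquad|v_k|^2=x_k\sim\frac{\lambda_k}{\kappa_kt}\ ,\qquad\kappa_k=\frac{2\alpha\lambda_k^2}{\alpha^2+\lambda_k^2}\ .$$
By \eqref{comm}, the off-diagonal entries of $W$ in the basis $(e_k)$ are $O(1/t)$. Since $\|We_k\|^2=1-y_k$, the diagonal entries satisfy $|W_{kk}|^2=1-y_k+O(t^{-2})$. In particular $Se_k=\overline{W_{kk}}\,e_k+O(t^{-\frac12})$, and
$$\sqrt{\lambda_k}\,\bar q_k=(K1\vert e_k)=(u\vert Se_k)=W_{kk}v_k+o(t^{-\frac12})\ .$$
The second identity in \eqref{comm} then gives
$$\dot W_{kk}=-i\bar q_k(Ku\vert e_k)=-i\sqrt{\lambda_k}\,\bar q_k\bar v_k=-iW_{kk}\,x_k(1+o(1))\ .$$
The numbers $\lambda_k/\kappa_k$ are distinct because $\lambda_k\lambda_l\ne\alpha^2$. So, for $k\ne l$, the argument of $W_{kk}/W_{ll}$ is eventually monotone, with speed of order $1/t$. Therefore $|W_{kk}-W_{ll}|\ge t^{-\frac12}$ for all $k\neq l$, except on a set of times which meets $[T,2T]$ in measure $O(T^{\frac12})$.

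Outside this set, $W$ is diagonalised by a matrix $I+O(t^{-\frac12})$, with eigenvalues $W_{kk}+O(t^{-\frac32})$. Hence, for every $\tau>0$,
$$M_{\lfloor\tau t\rfloor}(u(t))=\sum_k\lambda_k\|W^{\lfloor\tau t\rfloor}e_k\|^2\longrightarrow\sum_k\lambda_k{\rm e}^{-\tau/\kappa_k}\ .$$
By \eqref{sum}, \eqref{exp} and dominated convergence,
$$t^{1-2s}\|u(t)\|_{H^s}^2\longrightarrow2s(2s-1)\sum_k\lambda_k\int_0^\infty\tau^{2s-2}{\rm e}^{-\tau/\kappa_k}\,d\tau\ .$$
This is \eqref{const}, and Theorem \ref{rational} is proved.

\section{Super-polynomial growth}
Theorem \ref{generic} rests on the following instability result.

\begin{proposition}\label{burst}
Let $\mathcal O\subset C^\infty_+$ be open and nonempty, $m\ge2$ an integer and $s>\frac12$. There are $c>0$ and arbitrarily large times $t$ such that, for some $u_0\in\mathcal O$ depending on $t$,
$$\|S_\alpha(t)u_0\|_{H^s}\ge c\,t^{\frac13\left((m-1)(s-\frac12)-1\right)}\ .$$
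\end{proposition}

\begin{proof}[Proof of Theorem \ref{generic}]
For $n\ge1$, consider the three sets of $u_0\in\mathcal X$ for which there exists $t>n$ such that, respectively,
$$\|u(t)\|<1/n\ ,\qquad\|u(t)\|_{H^s}<t^{s-\frac12+\frac1n}\ ,\qquad\|u(t)\|_{H^s}>t^n\ .$$
They are open. They are dense by Corollary \ref{D}, Theorem \ref{rational} and Proposition \ref{burst}. We intersect them over all $n$ and all admissible rational $s$, adding $s=r$ if $\mathcal X=H^r_+$, and we intersect the result with $\Omega$. The theorem follows from \eqref{low1} and the monotonicity of the norms in $s$.
\end{proof}

The rest of the section is the proof of Proposition \ref{burst}.

\subsection{Spectral coordinates}
We quote the case of simple singular values of the inverse spectral theorem \cite[Theorem 1.0.3 and Proposition 3.5.1]{GG17}. Let $\lambda_1>\mu_1>\dots>\lambda_n>\mu_n\ge0$ and $\theta_k,\varphi_j\in\R$. The matrix
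\begin{equation}\label{C}
\mathscr C(z)=\Big(\frac{\sqrt{\lambda_k}\,{\rm e}^{i\theta_k}-z\sqrt{\mu_j}\,{\rm e}^{i\varphi_j}}{\lambda_k-\mu_j}\Big)_{1\le k,j\le n}
\end{equation}
is invertible for $|z|\le1$. The sum $w(z)$ of the entries of its inverse is the unique function of $H^{\frac12}_+$ with the following properties. The positive eigenvalues of $H_w^2$ and of $K_w^2$ are the $\lambda_k$ and the nonzero $\mu_j$, and they are simple. The projections $w_k$, $w_j'$ of $w$ on the corresponding eigenspaces are nonzero, and
$$H_ww_k=\sqrt{\lambda_k}\,{\rm e}^{i\theta_k}w_k\ ,\qquad K_ww'_j=\sqrt{\mu_j}\,{\rm e}^{i\varphi_j}w_j'\ .$$

We apply this to $w=S^*u=K1$. Then $H_w=K$, $K_w=S^*K$, and $L:=K_w^2=A-(\cdot\vert w)w$. Since $1-(Rw\vert w)=-\mu Q$, the eigenvalues of $L$ outside $\spec A$ are the zeros of $Q$, and the perturbation determinant reads
\begin{equation}\label{prod}
-\mu Q(\mu)=\prod_j\frac{\mu_j-\mu}{\lambda_j-\mu}\ .
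\end{equation}
If $\lambda_k$ is simple and $q_k\ne0$, then $w_k=\sqrt{\lambda_k}\,\bar q_ke_k$, so that
\begin{equation}\label{theta}
{\rm e}^{i\theta_k}=q_k/\bar q_k\ .
\end{equation}
If $Q(\mu_j)=0$, then $w'_j$ is a positive multiple of $f=R(\mu_j)w$. We have $K_wf=S^*AR1=\mu_jS^*R1$, while \eqref{comm} gives $(A-\mu_j)S^*R1=\overline{B(\mu_j)}\,w$. Hence, using also \eqref{det},
\begin{equation}\label{phi}
\varphi_j=-\arg B(\mu_j)\ ,\qquad|B(\mu_j)|^2=1/\mu_j\ .
\end{equation}

\subsection{The initial data}
Choose $u_*\in\mathcal O\cap\mathcal D$, and let $\lambda_*$ be its smallest positive eigenvalue. A fixed shift of time does not affect the statement. So we may replace $u_*$ and $\mathcal O$ by their images under $S_\alpha(T)$, with $T$ large, and assume that $\|u_*\|\le\nu$. Here $\nu\le1$ is a small number depending only on $\alpha,\lambda_*,m$, to be chosen in Lemma \ref{mass}. By Proposition \ref{rate} and $Q_\infty=-1/\mu$, we may also assume that $y>0$ at every point of the spectrum, including $0$. Then $Q$ has one zero between any two consecutive points of the spectrum. So $S^*u_*$ is given by a matrix $\mathscr C_*$ of the form \eqref{C}, with all $\mu_j>0$. We call these spectral data the \emph{large} ones.

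From now on the indices $k,j$ refer to new spectral data, the \emph{cluster}, which we append to the large ones. For small $\sigma>0$, set $\xi_k=-k+\frac k{m+1}$ and
\begin{align*}
\lambda_k&=\sigma^2+\xi_k\sigma^3\ ,&\theta_k&=-2\pi\xi_k+a_k&&(1\le k\le m)\ ,\\
\mu_j&=\sigma^2-j\sigma^3\ ,&\varphi_j&=2\pi j+a_j'&&(1\le j<m)\ ,
\end{align*}
and $\mu_m=0$. The parameter $a=(a_k,a'_j)$ ranges over a closed ball $\mathcal B\subset\R^{2m-1}$ centred at $0$. Let $w$ be the corresponding function and $u_0=(u_*\vert1)+zw$. We also define $c_k>0$, with $\sum c_k=1$, by
$$\sum_k\frac{c_k}{\xi_k-\zeta}=\frac{\prod_{j<m}(-j-\zeta)}{\prod_k(\xi_k-\zeta)}\ .$$

\begin{lemma}\label{data}
If $\mathcal B$ is small enough, then $u_0\to u_*$ in $C^\infty_+$ as $\sigma\to0$, uniformly for $a\in\mathcal B$.
\end{lemma}
\begin{proof}
The diagonal blocks of $\mathscr C(z)$ are $\mathscr C_*(z)$ and
$$\big(\mathscr D(z)+O(\sigma)\big)\operatorname{diag}(\sigma^{-2},\dots,\sigma^{-2},\sigma^{-1})\ ,$$
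where $\mathscr D_{kj}=({\rm e}^{i\theta_k}-z{\rm e}^{i\varphi_j})/(\xi_k+j)$ for $j<m$ and $\mathscr D_{km}={\rm e}^{i\theta_k}$. The other two blocks are $O(1)$.

We claim that $\mathscr D(z)$ is invertible for $a=0$ and $|z|\le1$. In this case ${\rm e}^{i\varphi_j}=1$, and the $\zeta_k={\rm e}^{i\theta_k}$ are distinct. The left kernel of the Cauchy matrix $(1/(\xi_k+j))_{k\le m,j<m}$ is spanned by $(c_k)$. So a left null vector $(n_k)$ of $\mathscr D(z)$ satisfies $n_k(\zeta_k-z)=\gamma c_k$ for some $\gamma\in\C$, and $\sum n_k\zeta_k=0$. If $\gamma\ne0$, then $\sum c_k\zeta_k/(\zeta_k-z)=0$, which is impossible since every term has positive real part. If $\gamma=0$, at most one $n_k$ is nonzero, and so all vanish.

Hence, for small $\mathcal B$, $\mathscr D^{-1}$ and $\mathscr C_*^{-1}$ are bounded on a disc of radius larger than $1$. On this disc $\mathscr C^{-1}=\operatorname{diag}(\mathscr C_*^{-1},0)+O(\sigma)$, and the lemma follows.
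\end{proof}

\subsection{The evolution of the cluster}
We follow the solution up to $t_*=2\pi\sigma^{-3}$. In what follows, $\sigma$ is small and the constants are independent of $\sigma$ and $a$. The index $0$ refers to the kernel of $A$. By \eqref{prod}, at $t=0$ we have $y_0=0$ and $y_k/y_l\to c_k/c_l$ as $\sigma\to0$.

\begin{lemma}\label{mass}
If $\nu$ is small enough, then $\sum_{k=1}^my_k\ge\frac12$ on $[0,t_*]$.
\end{lemma}
\begin{proof}
In this proof the constants depend only on $\alpha,\lambda_*,m$. Let $\Pi_\flat$ be the spectral projector of $A$ for $[0,\sigma^2]$, and let $x_\flat,y_\flat,\beta_\flat$ be the sums of $x_k,y_k,\beta_k$ over $0\le k\le m$. Since $\|u_0\|\le2\nu$, we have $1-y_\flat\le\|K1\|^2/\lambda_*\le C\nu^2$. By Lemma \ref{L2} on the circle $|\mu|=\lambda_*/2$,
$$\|b\|_{L^2(\R_+)}+\|\beta_\flat\|_{L^2(\R_+)}\le C\nu\ .$$
Suppose that the conclusion holds on $[0,t]$, with $t\le t_*$. At each time of this interval, $y_k\ge1/(2m)$ for some $k\ge1$. Then \eqref{simple} gives $\|\Pi_\flat(u-v_k/q_k)\|\le C\sigma$. Taking the scalar product with $1$, we get $|v_k/q_k|\le C(|\beta_\flat|+\sigma)$, whence
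$$x_\flat\le C(|\beta_\flat|^2+\sigma^2)\ .$$
Summing \eqref{ode}, we find $b=-(\dot\beta_\flat+i\gamma)/g$, with $\gamma=\sum\lambda_k\beta_k$ and $g=\alpha y_\flat+ix_\flat$. Here
$$|g|\ge\alpha/2\ ,\quad|\gamma|\le\sigma^2\sqrt{x_\flat}\ ,\quad|\beta_0|+|\beta_\flat|\le2\sqrt{x_\flat}\ ,\quad|\dot\beta_0|+|\dot g|\le C|b|\ .$$
We insert this expression of $b$ in $\dot y_0=2\im(b\bar\beta_0)$ and integrate by parts:
$$y_0(t)\le C\sup x_\flat+C\int_0^t|\beta_\flat||b|+C\sigma^2\int_0^tx_\flat\le C\nu^2+C\sigma^4t_*\ .$$
Thus $\sum_{k=1}^my_k(t)=y_\flat-y_0\ge1-C\nu^2-C\sigma\ge\frac34$, and a continuity argument concludes.
\end{proof}

\begin{lemma}\label{align}
For small $\sigma$, there is $a\in\mathcal B$ such that, at time $t_*$, all the angles $\theta_1,\dots,\theta_m,\varphi_1,\dots,\varphi_{m-1}$ are defined and equal.
\end{lemma}
\begin{proof}
We shall use repeatedly that $\int_0^{t_*}|b|\le C\sigma^{-\frac32}$. Put $\omega_k=v_k/q_k$. As long as $y_k\ge c_k/4$ for all $k$, \eqref{simple} gives
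$$\frac{\dot q_k}{q_k}=\frac i2\lambda_k+i\bar b\omega_k\ ,\qquad|\omega_k-\omega_l|\le\frac{|\lambda_k-\lambda_l|}{\sqrt{\lambda_k}\,|q_kq_l|}\le C\sigma^2\ .$$
So the ratios $y_k/y_l$ change by a factor $1+O(\sigma^{\frac12})$. With Lemma \ref{mass}, this gives $y_k\ge c_k/3$, and the bound therefore holds on $[0,t_*]$. Set $\chi=\int_0^{t_*}(\sigma^2+2\re(\bar b\omega_1))\,dt$. By \eqref{theta},
$$\theta_k(t_*)=\chi+a_k+O(\sigma^{\frac12})\ .$$

Let $\mu_j(t)$ be the zero of $Q$ between $\lambda_{j+1}$ and $\lambda_j$. We evaluate all functions at $\mu_j$ and denote $\partial_\mu$ by a prime. Then $Q'=\|R1\|^2\ge c\sigma^{-6}$ and $|B|\le C/\sigma$. By \eqref{PQ},
$$\dot\mu_j=-2\im(b\bar B)/Q'=O(\sigma^5|b|)\ .$$
Hence $\mu_j(t)=\mu_j(0)+O(\sigma^{\frac72})$, and $\|R\|\le C\sigma^{-3}$. Differentiating \eqref{det} in $\mu$ gives $PQ'=2\re(\bar BB')+\mu_j^{-2}$. From \eqref{phi} and \eqref{B} we then compute
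\begin{align*}
\dot\varphi_j&=\mu_j+\mu_jP\re(b\bar B)+\frac{2\mu_j}{Q'}\im(\bar BB')\im(b\bar B)\\
&=\mu_j+2\re\Big(\bar b\,\frac{B'}{Q'}\Big)+\frac{\re(b\bar B)}{\mu_jQ'}\ .
\end{align*}
The last term is $O(\sigma^3|b|)$. By \eqref{simple}, $u-\omega_1=-(A-\lambda_1)Se_1/(\sqrt{\lambda_1}\,q_1)$, and $\|R(A-\lambda_1)\|\le C$. Therefore
$$\Big|\frac{B'}{Q'}-\omega_1\Big|=\frac{|(R(u-\omega_1)\vert R1)|}{\|R1\|^2}\le\frac C{\sigma\|R1\|}\le C\sigma^2\ .$$
Integrating in time, we obtain $\varphi_j(t_*)=\chi+a'_j+O(\sigma^{\frac12})$.

The map $\Phi(a)=(\theta_k(t_*)-\chi,\varphi_j(t_*)-\chi)$ is continuous on $\mathcal B$, and $\Phi(a)=a+O(\sigma^{\frac12})$. By Brouwer's theorem, $a\mapsto a-\Phi(a)$ has a fixed point in $\mathcal B$, which is a zero of $\Phi$.
\end{proof}

\subsection{Aligned angles force high frequencies}
We take $a$ from Lemma \ref{align} and work at time $t_*$. Multiplying $u$ by a unimodular constant shifts all the angles equally. So we may assume that
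$$Kw_k=\sqrt{\lambda_k}\,w_k\ ,\qquad K_ww'_j=\sqrt{\mu_j}\,w'_j\ .$$
Let $J=[\frac34\sigma^2,\frac54\sigma^2]$. By Lemma \ref{mass}, $Q>0$ on $J$ to the left of $\lambda_m$, and $Q<0$ on $J$ to the right of $\lambda_1$. The $\lambda_k$ are not eigenvalues of $L$, because they are simple and $w_k\ne0$. So the spectrum of $L$ in $J$ consists of $\mu_1,\dots,\mu_{m-1}$. Let $\Pi_J$ be the corresponding spectral projector.

Choose a unit vector $f$, which is a real combination of $w_1,\dots,w_m$, such that $(A^nf\vert w)=0$ for $0\le n\le m-2$. This is possible because these are $m-1$ real linear conditions. Then $L^nf=A^nf$ for $n\le m-1$, and
\begin{equation}\label{flat}
\|(\sigma^{-2}L-1)^{m-1}f\|=\|(\sigma^{-2}A-1)^{m-1}f\|\le C\sigma^{m-1}\ .
\end{equation}
The scalar products $(w_k\vert R(\mu_j)w)$ are real, so $\Pi_Jf$ is a real combination of the $w'_j$. Consequently
$$Kf=A^{\frac12}f\ ,\qquad K_w\Pi_Jf=L^{\frac12}\Pi_Jf\ .$$
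For $\tau\ge0$ with $|\tau-1|\ge\frac14$ we have $\sqrt\tau\le C|\tau-1|^{m-1}$. So \eqref{flat} gives
$$\|K_wf-L^{\frac12}f\|\le2\|L^{\frac12}(1-\Pi_J)f\|\le C\sigma^m\ .$$
Let $p$ be the Taylor polynomial of degree $m-2$ of $\sqrt\tau$ at $\tau=1$. Then $|\sqrt\tau-p(\tau)|\le C|\tau-1|^{m-1}$ for all $\tau\ge0$, and $p(\sigma^{-2}L)f=p(\sigma^{-2}A)f$. Using \eqref{flat} again, $\|L^{\frac12}f-A^{\frac12}f\|\le C\sigma^m$. Since $K_w=S^*K$, we arrive at
$$\|S^*Kf-Kf\|\le C\sigma^m\ ,\qquad\|Kf\|\ge\sigma/2\ .$$
It follows that $\|S^{*N}Kf\|\ge\sigma/4$ for $N=\lfloor c\sigma^{1-m}\rfloor$. By \eqref{tail},
$$\|u(t_*)\|_{H^s}\ge\frac\sigma4N^{s-\frac12}\ge c\,\sigma^{1-(m-1)(s-\frac12)}\ .$$
As $t_*=2\pi\sigma^{-3}$, and $u_0\in\mathcal O$ by Lemma \ref{data}, Proposition \ref{burst} is proved.

\end{document}
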